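\documentclass{amsart}
\usepackage{amssymb}
\usepackage[svgnames]{xcolor}
\usepackage[sc]{mathpazo}
\usepackage{enumerate}
\usepackage[colorlinks=true,urlcolor=MidnightBlue,citecolor=DarkGreen]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alert}[1]{{\color{DarkGreen}\emph{#1}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\camb}{\mathcal{C}_{\gamma}}
\newcommand{\pcamb}{\mathcal{C}_{\gamma}^{J}}
\newcommand{\JW}{{}^{J}W}
\DeclareMathOperator{\Inv}{Inv}

\keywords{Cambrian semilattice, parabolic Tamari lattice, Coxeter group, aligned elements, trimness, Burau representation}
\subjclass[2020]{05E16 (Primary), and 06B10, 06D75, 20F55 (Secondary)}
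\title[Trimness of Parabolic Cambrian Semilattices]{Trimness of Closed Intervals in Parabolic Cambrian Semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We attach a semilattice $\mathcal{C}_{\gamma}^{J}$ to every Coxeter system $(W,S)$, every Coxeter element $\gamma$ and every $J\subseteq S$, and we prove uniformly that all of its closed intervals are trim.  For $J=\emptyset$ this is M\"uhle's theorem on Cambrian semilattices.  For finite $W$, the elements of $\mathcal{C}_{\gamma}^{J}$ are the parabolic aligned elements of M\"uhle and Williams.  We thereby prove their conjecture that these elements form a lattice quotient of the weak order on the parabolic quotient, and we show that this lattice is trim.  For general $J$ this was known for the linear Coxeter elements in types $A$ and $B$.
\end{abstract}

\maketitle

\section{Introduction}
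  \label{sec:introduction}
Let $(W,S)$ be a Coxeter system and let $\gamma\in W$ be a Coxeter element.  The weak order on the $\gamma$-sortable elements is the $\gamma$-Cambrian semilattice $\camb$ of N.~Reading and D.~Speyer~\cite{reading06cambrian,reading11sortable}, a far-reaching generalization of the Tamari lattice.  H.~Thomas introduced trim lattices as an ungraded counterpart of distributive lattices, and showed that the Cambrian lattices of types $A$ and $B$ are trim~\cite{thomas06analogue}.  C.~Ingalls and H.~Thomas extended this to Weyl groups~\cite{ingalls09noncrossing}, and H.~M\"uhle proved that the closed intervals of $\camb$ are trim for all $W$ and $\gamma$~\cite[Theorem~1.1]{muehle16trimness}.  It has since been understood that extremality, left-modularity and shellability are equivalent for finite semidistributive lattices~\cite{thomas19rowmotion,muehle23extremality,chen26shellability}, and the first two notions have been extended to certain infinite lattices~\cite{asai26left}.

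For finite $W$, the Cambrian lattices are the case $J=\emptyset$ of a larger family of posets.  H.~M\"uhle and N.~Williams defined $\gamma$-aligned elements in the parabolic quotient of $W$ with respect to any $J\subseteq S$, and conjectured that they form a lattice, and indeed a lattice quotient of the weak order on the parabolic quotient~\cite[Conjecture~35]{muehle19tamari}.  They proved this for the linear Coxeter element of type $A$, and the resulting parabolic Tamari lattices were shown to be trim in~\cite{muehle21noncrossing}.  W.~Fang, H.~M\"uhle and J.-C.~Novelli obtained both statements for the linear Coxeter element of type $B$~\cite[Theorems~1.1~and~1.2]{fang22parabolic}.  These proofs rest on pattern avoidance.  To our knowledge, even the lattice property has remained open in general, and in particular for arbitrary Coxeter elements of the symmetric group.

In this article we extend M\"uhle's theorem to all parabolic quotients of all Coxeter groups.  Let $\JW$ be the set of minimal length representatives of the cosets $W_{J}u$, and let ${}^{J}u$ be the representative of $W_{J}u$.  In Section~\ref{sec:parabolic} we define a subposet $\pcamb$ of the weak order on $\JW$, the \alert{parabolic $\gamma$-Cambrian semilattice}.  Our main result reads as follows.

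\begin{theorem}\label{thm:main}
	Let $(W,S)$ be a Coxeter system, let $\gamma\in W$ be a Coxeter element, and let $J\subseteq S$.  For every $x\in\JW$, the elements of $\pcamb$ below $x$ form a semidistributive trim lattice, which is a lattice quotient of the weak order interval $[\varepsilon,x]$.  In particular, $\pcamb$ is a meet-semilattice, all of its closed intervals are trim, and the graded ones are distributive.
\end{theorem}

The second theorem identifies $\pcamb$ with the posets that have been studied before.  By its first part, \cite[Theorem~1.1]{muehle16trimness} is the case $J=\emptyset$ of the last sentence of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:aligned}
	Let $W$, $\gamma$ and $J$ be as in Theorem~\ref{thm:main}.
	\begin{enumerate}[(i)]
		\item We have $\mathcal{C}_{\gamma}^{\emptyset}=\camb$.
		\item Let $u\in W$ be $\gamma$-sortable and let $w={}^{J}u$.  The elements that are aligned with respect to the $\gamma$-sorting word of $w$ form the interval from $\varepsilon$ to $w$ in $\pcamb$.  This interval has length $\ell_{S}(w)$.
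	\end{enumerate}
\end{theorem}

Taking for $u$ the longest element of a finite Coxeter group, we obtain the conjecture of M\"uhle and Williams in a stronger form.  (See Remark~\ref{rem:conventions} for a comparison of conventions.)

\begin{corollary}\label{cor:finite}
	Let $W$ be finite.  For every $J\subseteq S$ and every Coxeter element $\gamma$, the $\gamma$-aligned elements of $\JW$ form a lattice quotient of the weak order on $\JW$.  This lattice is congruence-uniform and trim, and its length is the number of reflections of $W$ that are not in $W_{J}$.
\end{corollary}

The proof in \cite{muehle16trimness} uses that $\camb$ is a sub-semilattice of the weak order.  This fails for $\pcamb$ already in type $A$~\cite{muehle19tamari}, so another tool is needed.  We use a version of the Burau representation to label each cover relation of the weak order by a $q$-analogue of its root.  We then contract the cover relations for which more than one power of $q$ occurs in the coordinates outside $J$.  Positivity of the $q$-roots shows that this is a lattice congruence, and an inequality between their degrees shows that the quotient is extremal.

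The motivation for this construction comes from representation theory.  In finite simply-laced types the cover relations of the weak order are labeled by bricks over a preprojective algebra, and the Cambrian congruence retains those bricks that are modules over the path algebra, which is the degree zero part for a suitable grading~\cite{demonet23lattice}.  The $q$-roots play the role of graded dimension vectors, although no modules appear in our proofs.  The idea of forming a quotient of the weak order that is adapted to a fixed maximal chain goes back to the pre-Cambrian lattices of \cite{thomas06analogue}, and our count of meet-irreducible elements is modeled on the one in \cite{muehle16trimness}.

\smallskip

Section~\ref{sec:preliminaries} fixes the notation and contains the definition of $\pcamb$.  Theorem~\ref{thm:main} is proved in Section~\ref{sec:trimness}, and Theorem~\ref{thm:aligned} and Corollary~\ref{cor:finite} are proved in Section~\ref{sec:aligned}.

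\section{Preliminaries}
  \label{sec:preliminaries}
The facts on Coxeter groups that we use without further reference can be found in \cite[Chapters~1--4]{bjorner05combinatorics} and \cite[Chapter~5]{humphreys90reflection}.

\subsection{Coxeter Groups}
  \label{sec:coxeter}
Let $(W,S)$ be a Coxeter system of finite rank $n$, with identity $\varepsilon$ and length function $\ell_{S}$.  For distinct $s,t\in S$ let $m_{s,t}$ be the order of $st$, and put $c_{s,t}=2\cos(\pi/m_{s,t})$, which is read as $2$ if $m_{s,t}=\infty$.  The group $W$ acts on the real vector space $V$ with basis $\{\alpha_{s}\mid s\in S\}$ by $s\alpha_{s}=-\alpha_{s}$ and $s\alpha_{t}=\alpha_{t}+c_{s,t}\alpha_{s}$.  The \alert{inversion set} $\Inv(y)$ of $y\in W$ consists of the positive roots $\beta$ for which $y^{-1}\beta$ is negative.  If three positive roots satisfy $\beta=a\alpha+b\alpha'$ with $a,b>0$, then
\begin{equation}\label{eq:biconvex}
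	\alpha,\alpha'\in\Inv(y)\;\Longrightarrow\;\beta\in\Inv(y)\;\Longrightarrow\;\alpha\in\Inv(y)\;\text{or}\;\alpha'\in\Inv(y).
\end{equation}

The \alert{(right) weak order} is given by $y\leq z$ if $\ell_{S}(z)=\ell_{S}(y)+\ell_{S}(y^{-1}z)$, or equivalently if $\Inv(y)\subseteq\Inv(z)$.  It is a meet-semilattice with finite intervals.  Unless we say otherwise, intervals, joins and meets refer to the weak order.  An \alert{edge} is a cover relation, written as a pair $(y,ys)$ with $s\in S$ and $y<ys$.  Its \alert{root} is $y\alpha_{s}$, the unique element of $\Inv(ys)\setminus\Inv(y)$.  If $s\in S$ and $s\leq x$, then left multiplication by $s$ is an isomorphism from $[s,x]$ to $[\varepsilon,sx]$, and $s\not\leq sx$.

For $J\subseteq S$ let $W_{J}$ be the subgroup generated by $J$.  The \alert{parabolic quotient}
\begin{displaymath}
	\JW=\{w\in W\mid s\not\leq w\;\text{for all}\;s\in J\}
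\end{displaymath}
is an order ideal.  Each $u\in W$ factors uniquely as $u=v\cdot{}^{J}u$ with $v\in W_{J}$ and ${}^{J}u\in\JW$, and lengths add in this product.  We write $\langle s\rangle$ for $S\setminus\{s\}$.

Let $r,t\in S$ be distinct, and let $z$ be the shortest element of the coset $zW_{\{r,t\}}$.  This coset is the union of the \alert{$r$-side} $z\lessdot zr\lessdot zrt\lessdot\cdots$ and the \alert{$t$-side} $z\lessdot zt\lessdot ztr\lessdot\cdots$.  If $m_{r,t}<\infty$, then the coset is an interval, which we call a \alert{polygon} with \alert{bottom} $z$.  Each side of a polygon has a \alert{first} edge, a \alert{last} edge and $m_{r,t}-2$ \alert{inner} edges, and the two sides carry the same roots in opposite orders.  If two distinct upper covers $z_{1},z_{2}$ of $z$ have a common upper bound, then $[z,z_{1}\vee z_{2}]$ is a polygon.  If $z_{1},z_{2}$ are distinct lower covers of $z$, then $[z_{1}\wedge z_{2},z]$ is a polygon.

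A lattice is \alert{semidistributive} if $a\wedge b=a\wedge b'$ implies $a\wedge b=a\wedge(b\vee b')$, and dually.  The next result follows from \cite[Theorem~8.1]{reading11sortable}, because $[\varepsilon,x]$ is dual to $[\varepsilon,x^{-1}]$.

\begin{proposition}[\cite{reading11sortable}]\label{prop:semidistributive}
	For every $x\in W$ the lattice $[\varepsilon,x]$ is semidistributive.
\end{proposition}

\subsection{Sortable and Aligned Elements}
  \label{sec:sortable}
Fix a Coxeter element $\gamma=s_{1}s_{2}\cdots s_{n}$, and let $\gamma^{\infty}=s_{1}\cdots s_{n}\vert s_{1}\cdots s_{n}\vert\cdots$.  Given $x\in W$, start with $y=\varepsilon$ and read $\gamma^{\infty}$ from the left.  Accept a letter $s$ if $y<ys\leq x$, and in that case replace $y$ by $ys$.  The accepted letters form the \alert{$\gamma$-sorting word} of $x$, and the successive values of $y$ form the \alert{$\gamma$-sorting chain}
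\begin{equation}\label{eq:chain}
	\varepsilon=x_{0}\lessdot x_{1}\lessdot\cdots\lessdot x_{k}=x.
\end{equation}
We write $\beta_{i}$ for the root of $(x_{i-1},x_{i})$.  The element $x$ is \alert{$\gamma$-sortable} if a generator that has been rejected once is never accepted afterwards.  The \alert{$\gamma$-Cambrian semilattice} $\camb$ is the weak order on the $\gamma$-sortable elements.  If $x$ is $\gamma$-sortable, then so is every $x_{i}$.

\begin{proposition}[{\cite[Proposition~2.29]{reading11sortable}}]\label{prop:recursion}
	Let $s=s_{1}$ and $u\in W$.  If $s\leq u$, then $u$ is $\gamma$-sortable exactly when $su$ is $s\gamma s$-sortable.  If $s\not\leq u$, then $u$ is $\gamma$-sortable exactly when it is an $s\gamma$-sortable element of $W_{\langle s\rangle}$.
\end{proposition}

Following \cite[Definition~43]{muehle19tamari}, an element $y\leq x$ is \alert{aligned} with respect to the $\gamma$-sorting word of $x$ if for every edge $(z,y)$, with root $\beta_{i}$ say, we have
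\begin{equation}\label{eq:aligned}
	\beta_{h}\in\Inv(y)\quad\text{whenever}\quad\beta_{i}=a\beta_{h}+b\beta_{j}\;\text{with}\;h<i<j\;\text{and}\;a,b>0.
\end{equation}
If $W$ is finite with longest element $w_{o}$, then $\JW=[\varepsilon,{}^{J}w_{o}]$ by \cite[Theorem~4.1]{bjorner88generalized}.  The \alert{$\gamma$-aligned elements of $\JW$} are those obtained for $x={}^{J}w_{o}$.

\begin{remark}\label{rem:conventions}
	The articles \cite{muehle19tamari,fang22parabolic} use the left weak order, and one passes to our setting by reversing all words.  They also state \eqref{eq:aligned} with positive integers $a,b$.  For the crystallographic root system of a Weyl group this gives the same elements, see Remark~\ref{rem:integers}.  In non-crystallographic types one has to allow real coefficients, as we do.  Otherwise the condition would be empty in type $I_{2}(5)$, and the case $J=\emptyset$ would not give the Cambrian lattice.
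\end{remark}

\subsection{Parabolic Cambrian Semilattices}
  \label{sec:parabolic}
Let $V_{q}=V\otimes\RR[q,q^{-1}]$, and extend the action of $W$ linearly over $\RR[q,q^{-1}]$.  The \alert{degree} of a nonzero $v\in V_{q}$ is the largest exponent of $q$ that occurs in its coordinates.  The action of $W$ preserves degrees.  We write $v\doteq v'$ if $v=q^{d}v'$ for some integer $d$.  Let $D_{s}$ be the operator that multiplies $\alpha_{s}$ by $q$ and fixes the other simple roots.

For distinct $s,t\in S$ put $\chi(s,t)=0$ if $s$ precedes $t$ in $s_{1}s_{2}\cdots s_{n}$, and $\chi(s,t)=1$ otherwise.  Define invertible operators $\sigma_{s}$ on $V_{q}$ by
\begin{equation}\label{eq:burau}
	\sigma_{s}\alpha_{s}=-q\alpha_{s},\qquad\sigma_{s}\alpha_{t}=\alpha_{t}+c_{s,t}\,q^{\chi(s,t)}\alpha_{s}\quad\text{for}\;t\neq s.
\end{equation}
The operator $\sigma_{s}$ changes only the $\alpha_{s}$-coordinate of a vector.  It does not depend on the reduced word for $\gamma$, since $c_{s,t}=0$ when $s$ and $t$ commute.  This is a form of the generalized Burau representation, or of the reflection representation of the Hecke algebra~\cite{curtis71hecke}.  The next two lemmas are $q$-analogues of standard facts, and we prove them in the normalization that we need.

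\begin{lemma}\label{lem:rank_two}
	Let $r,t\in S$ be distinct.
	\begin{enumerate}[(i)]
		\item If $m_{r,t}<\infty$, then $\sigma_{r}\sigma_{t}\sigma_{r}\cdots=\sigma_{t}\sigma_{r}\sigma_{t}\cdots$, with $m_{r,t}$ factors on each side.
		\item Let $v$ be a prefix of $rtrt\cdots$ of length less than $m_{r,t}$, let $p$ be the next letter, and let $\sigma_{v}=\sigma_{r}\sigma_{t}\cdots$ be the corresponding product.  If $v\alpha_{p}=a\alpha_{r}+b\alpha_{t}$, then $\sigma_{v}\alpha_{p}\doteq aq^{\chi(r,t)}\alpha_{r}+b\alpha_{t}$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	We assume that $r$ precedes $t$, and treat prefixes of both $rtrt\cdots$ and $trtr\cdots$.  On the span $U$ of $\alpha_{r}$ and $\alpha_{t}$ we have $\sigma_{r}=rD_{r}$, $\sigma_{t}=D_{t}t$ and $D_{r}D_{t}=q$.  Hence $\sigma_{r}\sigma_{t}=q\cdot rt$ on $U$.

	Let $v$ be a prefix of $rtrt\cdots$.  If it has length $2j$, then $\sigma_{v}=q^{j}v$ on $U$.  If it has length $2j+1$, then $\sigma_{v}=q^{j}vD_{r}$ on $U$ and $p=t$.  In both cases $\sigma_{v}\alpha_{p}\doteq v\alpha_{p}$.  Applying $\sigma_{t}=D_{t}t$, we get $\sigma_{v}\alpha_{p}\doteq D_{t}v\alpha_{p}$ for the nonempty prefixes of $trtr\cdots$, and this is trivial for the empty prefix.  This proves (ii).

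	If $m_{r,t}=2j$, then $(\sigma_{r}\sigma_{t})^{j}$ is the scalar $-q^{j}$ on $U$, and so is its conjugate $(\sigma_{t}\sigma_{r})^{j}$.  If $m_{r,t}=2j+1$, then the two sides of (i) act on $U$ as $q^{j}\omega D_{r}$ and $q^{j}D_{t}\omega$, where $\omega$ is the longest element of $W_{\{r,t\}}$.  These agree, because $\omega$ exchanges $\alpha_{r}$ and $-\alpha_{t}$.  Finally, write $\sigma_{s}(v)=v-f_{s}(v)\alpha_{s}$.  The restrictions of the linear forms $f_{r},f_{t}$ to $U$ have determinant $(1+q)^{2}-c_{r,t}^{2}q\neq 0$.  Over $\RR(q)$ their common kernel is therefore a complement of $U$, and both $\sigma_{r}$ and $\sigma_{t}$ fix it pointwise.  This proves (i).
\end{proof}

By (i) we may define $\sigma_{y}=\sigma_{r_{1}}\cdots\sigma_{r_{l}}$ for any reduced word $r_{1}\cdots r_{l}$ of $y\in W$.  The \alert{$q$-root} of an edge $(y,ys)$ is the nonzero vector
\begin{displaymath}
	\rho(y,ys)=\sigma_{y}\alpha_{s}.
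\end{displaymath}
If $z$ is the shortest element of $zW_{\{r,t\}}$ and $e$ is an edge on the $r$-side, then the root of $e$ is $az\alpha_{r}+bz\alpha_{t}$ with $a,b\geq 0$, and (ii) gives
\begin{equation}\label{eq:polygon}
	\rho(e)\doteq a\,q^{\chi(r,t)}\rho(z,zr)+b\,\rho(z,zt).
\end{equation}
In a polygon we have $a,b>0$ for the inner edges, and $(a,b)=(0,1)$ for the last edge.

\begin{lemma}\label{lem:positive}
	The coordinates of every $q$-root have nonnegative coefficients.
\end{lemma}
\begin{proof}
	We prove this for $\rho(y,ys)$ by induction on $\ell_{S}(y)$, as in \cite[Section~5.4]{humphreys90reflection}.  The case $y=\varepsilon$ is clear.  Otherwise choose $t\in S$ with $yt<y$.  Then $t\neq s$, and the shortest element $z$ of $yW_{\{s,t\}}$ is shorter than $y$.  The claim holds for $\rho(z,zs)$ and $\rho(z,zt)$, and thus for $\rho(y,ys)$ by \eqref{eq:polygon}.
\end{proof}

\begin{lemma}\label{lem:leading}
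	Let $e=(y,y')$ be an edge, and let $s$ be the first letter of $s_{1}s_{2}\cdots s_{n}$ such that the $\alpha_{s}$-coordinate of $\rho(e)$ has degree $\deg\rho(e)$.  Then $s\leq y'$.
\end{lemma}
\begin{proof}
	Write $\rho(e)=\sum_{t}P_{t}\alpha_{t}$ and $d=\deg\rho(e)$.  The $\alpha_{s}$-coordinate of $\sigma_{s}\rho(e)$ is
	\begin{displaymath}
		-qP_{s}+\sum\nolimits_{t\neq s}c_{s,t}\,q^{\chi(s,t)}P_{t}.
	\end{displaymath}
	By the choice of $s$, no exponent larger than $d$ occurs in the sum over $t$.  The coefficient of $q^{d+1}$ is therefore negative.  If $s\not\leq y'$, then $(sy,sy')$ is an edge with $q$-root $\sigma_{s}\rho(e)$, contrary to Lemma~\ref{lem:positive}.
\end{proof}

Now fix $J\subseteq S$, and let $\rho^{J}(e)$ arise from $\rho(e)$ by setting the coordinates indexed by $J$ to zero.  Lemma~\ref{lem:leading} shows that
\begin{equation}\label{eq:degree}
	\rho^{J}(e)\neq 0\quad\text{and}\quad\deg\rho^{J}(e)=\deg\rho(e)\quad\text{for every edge $e$ of $\JW$}.
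\end{equation}
An edge $e$ of $\JW$ is \alert{$J$-pure} if only one power of $q$ occurs in $\rho^{J}(e)$, that is, if $\rho^{J}(e)\in q^{d}V$ for some $d$.  Otherwise it is \alert{$J$-impure}.  We omit $J$ when it is clear from the context.  The \alert{parabolic $\gamma$-Cambrian semilattice} is the set
\begin{displaymath}
	\pcamb=\bigl\{y\in\JW\mid\text{every edge $(z,y)$ is $J$-pure}\bigr\},
\end{displaymath}
equipped with the weak order.

\begin{example}\label{ex:a3}
	Let $W$ be of type $A_{3}$, let $\gamma=s_{1}s_{2}s_{3}$ and $J=\{s_{2}\}$, and write $\alpha_{i}$ for $\alpha_{s_{i}}$.  Then
	\begin{align*}
		\rho(s_{3},s_{3}s_{2}) & =\alpha_{2}+q\alpha_{3}, & \rho(s_{1}s_{3},s_{1}s_{3}s_{2}) & =\alpha_{1}+\alpha_{2}+q\alpha_{3},\\
		\rho(s_{1}s_{2},s_{1}s_{2}s_{3}) & =\alpha_{1}+\alpha_{2}+\alpha_{3}, & \rho(s_{3}s_{2},s_{3}s_{2}s_{1}) & =\alpha_{1}+q\alpha_{2}+q^{2}\alpha_{3}.
	\end{align*}
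	The edges on the left are $J$-pure, and those on the right are not.  Thus $s_{3}s_{2}$ belongs to $\pcamb$ although it is not $\gamma$-sortable.  The elements $s_{1}s_{3}s_{2}$ and $s_{3}s_{2}s_{1}$ do not belong to $\pcamb$, and the other ten elements of $\JW$ form a parabolic Tamari lattice from~\cite{muehle19tamari}.
\end{example}

Edges with the same root may have different $q$-roots, as the example shows.  The next lemma says when this can happen.  In the language of \cite{reading16lattice}, it implies that the $q$-root is constant up to $\doteq$ on each shard.  The reduction to rank two in its proof goes back to V.~Deodhar~\cite{deodhar82root}.

\begin{lemma}\label{lem:same_root}
	Let $e=(z,z')$ and $f=(y,y')$ be edges with the same root $\beta$.  Then $\rho(e)\doteq\rho(f)$, or $\beta=a\alpha+b\alpha'$ for some $a,b>0$ and some roots
	\begin{displaymath}
		\alpha\in\Inv(y)\setminus\Inv(z)\quad\text{and}\quad\alpha'\in\Inv(z)\setminus\Inv(y).
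	\end{displaymath}
	In particular, $\rho(e)\doteq\rho(f)$ if $y$ and $z$ are comparable.
\end{lemma}
\begin{proof}
	Write $z'=zr$, $y'=yr'$ and $g=z^{-1}y$.  We use induction on $\ell_{S}(g)$.  If $g=\varepsilon$, then $e=f$.  Otherwise choose $t\in S$ with $t\leq g$.  From $g\alpha_{r'}=\alpha_{r}$ we get $rg=gr'>g$.  Hence $t\neq r$, and both $r$ and $t$ lie below $rg$.  It follows that $W_{\{r,t\}}$ is finite, and that its longest element $\omega$ satisfies $\omega\leq rg$.  Thus $r\omega\leq g$.

	Put $z_{1}=zr\omega$.  This element is different from $z$ and lies on a shortest path from $z$ to $y$ in the Cayley graph, so that
	\begin{equation}\label{eq:between}
		\Inv(z)\cap\Inv(y)\subseteq\Inv(z_{1})\subseteq\Inv(z)\cup\Inv(y).
	\end{equation}
	The element $r\omega$ sends one of $\alpha_{r},\alpha_{t}$ to $\alpha_{r}$.  Therefore $e_{1}=(z_{1},z\omega)$ is an edge with root $\beta$, and $e$ and $e_{1}$ lie on different sides of the polygon $zW_{\{r,t\}}$.

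	If one of $e,e_{1}$ is a first edge, then the other is a last edge, and $\rho(e)\doteq\rho(e_{1})$ by \eqref{eq:polygon}.  The claim then follows from \eqref{eq:between} and the induction hypothesis for $e_{1}$ and $f$.  Otherwise both are inner edges.  Let $\alpha'$ and $\alpha$ be the roots of the first edges on the sides of $e$ and $e_{1}$, respectively.  Then $\beta$ is a positive combination of $\alpha$ and $\alpha'$, and we have $\alpha\in\Inv(z_{1})\setminus\Inv(z)$ and $\alpha'\in\Inv(z)\setminus\Inv(z_{1})$.  Now \eqref{eq:between} gives $\alpha\in\Inv(y)$ and $\alpha'\notin\Inv(y)$.
\end{proof}

Lastly, we record the effect of rotating $\gamma$.  Let $s=s_{1}$, and mark by a prime the objects that belong to $\gamma'=s\gamma s=s_{2}\cdots s_{n}s_{1}$.  Let $[t=s]$ be $1$ if $t=s$ and $0$ otherwise.  Then
\begin{equation}\label{eq:chi}
	\chi'(r,t)=\chi(r,t)+[r=s]-[t=s],
\end{equation}
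and \eqref{eq:burau} yields $\sigma_{s}=sD_{s}$ and $\sigma'_{t}=D_{s}\sigma_{t}D_{s}^{-1}$ for all $t\in S$.

\begin{lemma}\label{lem:rotation}
	Let $s=s_{1}$, let $e=(y,yt)$ be an edge with $s\not\leq yt$, and let $se$ denote the edge $(sy,syt)$.  Then $\rho(se)\doteq s\rho'(e)$, and
	\begin{displaymath}
		\deg\rho(se)=\deg\rho(e)=\deg\rho'(e)+[t=s].
	\end{displaymath}
\end{lemma}
\begin{proof}
	We have $\rho(se)=sD_{s}\rho(e)$ and $\rho'(e)=D_{s}\sigma_{y}D_{s}^{-1}\alpha_{t}=q^{-[t=s]}D_{s}\rho(e)$.  By Lemma~\ref{lem:leading}, all exponents in the $\alpha_{s}$-coordinate of $\rho(e)$ are smaller than $\deg\rho(e)$.  Hence $\deg D_{s}\rho(e)=\deg\rho(e)$.
\end{proof}

\section{Trimness of Closed Intervals of $\pcamb$}
  \label{sec:trimness}
Let $\LL$ be a finite lattice.  We write $\mathcal{J}(\LL)$ for the set of \alert{join-irreducible} elements, which have exactly one lower cover, and $\mathcal{M}(\LL)$ for the set of \alert{meet-irreducible} elements $\mu$, which have exactly one upper cover $\mu^{*}$.  The \alert{length} $\ell(\LL)$ is the largest length of a chain.  It is at most $\lvert\mathcal{J}(\LL)\rvert$ and at most $\lvert\mathcal{M}(\LL)\rvert$, and $\LL$ is \alert{extremal} if all three numbers agree.  An element $a$ is \alert{left-modular} if $(b\vee a)\wedge b'=b\vee(a\wedge b')$ for all $b<b'$.  An extremal lattice is \alert{trim} if it has a chain of $\ell(\LL)+1$ left-modular elements.

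\begin{theorem}\label{thm:known}
	Let $\LL$ be a finite lattice.
	\begin{enumerate}[(i)]
		\item If $\LL$ is semidistributive, then $\lvert\mathcal{J}(\LL)\rvert=\lvert\mathcal{M}(\LL)\rvert$ \cite[Corollary~2.55]{freese95free}.
		\item If $\LL$ is semidistributive and extremal, then it is trim \cite[Theorem~1.4]{thomas19rowmotion}.
		\item If $\LL$ is trim, then so are its intervals.  If $\LL$ is trim and graded, then it is distributive \cite{thomas06analogue}.
	\end{enumerate}
\end{theorem}

We also need some basic facts on a congruence $\Theta$ of $\LL$, see \cite{reading16lattice}.  It \alert{contracts} a cover relation if the two ends are congruent.  Its classes are intervals, so an element is least in its class exactly when no cover relation ending in it is contracted.  These least elements are closed under joins and induce a subposet isomorphic to $\LL/\Theta$.  The dual statements hold for the greatest elements.  By lifting to least and greatest elements, one sees that $\LL/\Theta$ is semidistributive whenever $\LL$ is.

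Our first step is to realize the lower intervals of $\pcamb$ as quotients.  After its first paragraph, the following proof is an instance of N.~Reading's description of congruences by forcing in polygons~\cite{reading16lattice}.

\begin{proposition}\label{prop:congruence}
	For every $x\in\JW$ there is a congruence $\Theta_{x}$ of $[\varepsilon,x]$ that contracts precisely the impure edges.  The least elements of its classes are the elements of $\pcamb$ below $x$.
\end{proposition}
\begin{proof}
	Consider a polygon in $[\varepsilon,x]$.  By \eqref{eq:polygon}, the first edge of one side is impure if and only if the last edge of the other side is impure.  In that case all inner edges of both sides are impure, since Lemma~\ref{lem:positive} rules out cancellation in \eqref{eq:polygon}.

	Write $y\rightsquigarrow y'$ if there is a saturated chain of impure edges, possibly of length zero, from $y$ up to $y'$.  We claim that for every impure edge $(z,z')$ and every element $v$ of $[\varepsilon,x]$,
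	\begin{equation}\label{eq:compatible}
		z\vee v\rightsquigarrow z'\vee v\quad\text{and}\quad z\wedge v\rightsquigarrow z'\wedge v.
	\end{equation}
	We prove the first relation by downward induction on $z$; the proof of the second is dual.  Replacing $v$ by $z\vee v$, we may assume that $v\geq z$.  The cases $v=z$ and $v\geq z'$ are trivial.  Otherwise choose $z_{1}$ with $z\lessdot z_{1}\leq v$.  Then $z_{1}\neq z'$, and the first paragraph, applied to the polygon $[z,z'\vee z_{1}]$, gives $z_{1}\rightsquigarrow z'\vee z_{1}$.  The induction hypothesis applies to each edge of this chain, and yields $v=z_{1}\vee v\rightsquigarrow z'\vee z_{1}\vee v=z'\vee v$.

	By \eqref{eq:compatible}, the equivalence relation $\Theta_{x}$ generated by the impure edges is a congruence.  Suppose that it contracts an edge $(y,y')$, and take a path of impure edges from $y$ to $y'$.  The order-preserving map $v\mapsto(v\vee y)\wedge y'$ has image $\{y,y'\}$ and fixes both of these elements.  It therefore sends some edge of the path to $(y,y')$.  Now \eqref{eq:compatible} gives $y\rightsquigarrow y'$, so $(y,y')$ is impure.  The last assertion follows from the definition of $\pcamb$.
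\end{proof}

The second step is to show that these quotients are extremal, and that a longest chain comes from the sorting chain.

\begin{proposition}\label{prop:extremal}
	Let $x\in\JW$, and let $N$ be the number of pure edges in the $\gamma$-sorting chain of $x$.  Then $[\varepsilon,x]/\Theta_{x}$ is extremal of length $N$.
\end{proposition}

We prepare the proof with Lemmas~\ref{lem:inequality}--\ref{lem:irreducibles}, in which $x_{i}$ and $\beta_{i}$ refer to the chain \eqref{eq:chain}.  The first of them does not involve $J$.

\begin{lemma}\label{lem:inequality}
	Let $x\in W$, and let $zW_{\{r,t\}}$ be a polygon in $[x_{i-1},x]$ with bottom $z$ and $m_{r,t}\geq 3$.  If $(z,zr)$ has root $\beta_{i}$, then
	\begin{displaymath}
		\deg\rho(z,zr)+\chi(r,t)\leq\deg\rho(z,zt).
	\end{displaymath}
\end{lemma}
\begin{proof}
	For $y\in W$ with $y<yr$ and $y<yt$, put
	\begin{displaymath}
		\delta(y)=\deg\rho(y,yr)+\chi(r,t)-\deg\rho(y,yt).
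	\end{displaymath}
	Let $s=s_{1}$, and define $\delta'$ in the same way for $\gamma'=s\gamma s$.  Lemma~\ref{lem:rotation} and \eqref{eq:chi} show that
	\begin{equation}\label{eq:delta}
		\delta(sy)=\delta(y)=\delta'(y)\quad\text{if}\;s\not\leq yr\;\text{and}\;s\not\leq yt.
	\end{equation}
	We prove $\delta(z)\leq 0$ for all $\gamma$, $x$ and $i$ at once, by induction on the position in $\gamma^{\infty}$ of the $i$-th accepted letter.

	(i) Suppose that $s\leq x$ and $i=1$, which means that this position is the first one.  Then $z\alpha_{r}=\alpha_{s}$, so $zr=sz$.  Moreover $s\not\leq zt$, because $\alpha_{s}\notin\Inv(z)\cup\{z\alpha_{t}\}$.  We obtain
	\begin{displaymath}
		\rho(sz,szt)=\sigma_{z}\sigma_{r}\alpha_{t}=\rho(z,zt)+c_{r,t}\,q^{\chi(r,t)}\rho(z,zr).
	\end{displaymath}
	The left side has degree $\deg\rho(z,zt)$ by Lemma~\ref{lem:rotation}.  Since $c_{r,t}\neq 0$, we get $\delta(z)\leq 0$.

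	(ii) Suppose that $s\leq x$ and $i>1$.  The $\gamma'$-sorting chain of $sx$ is $sx_{1}\lessdot\cdots\lessdot sx_{k}$, and each of its letters is accepted one position earlier than before.  The polygon $szW_{\{r,t\}}$ has bottom $sz$ and lies in $[sx_{i-1},sx]$.  The edges $(sz,szr)$ and $(sx_{i-1},sx_{i})$ both have root $s\beta_{i}$.  By induction $\delta'(sz)\leq 0$, and \eqref{eq:delta} with $y=sz$ gives $\delta(z)=\delta'(sz)$.

	(iii) Suppose that $s\not\leq x$.  Then \eqref{eq:chain} is also the $\gamma'$-sorting chain of $x$, and again each letter is accepted one position earlier.  By induction and \eqref{eq:delta} we have $\delta(z)=\delta'(z)\leq 0$.
\end{proof}

\begin{lemma}\label{lem:other_side}
	Let $x\in\JW$, and let $zW_{\{r,t\}}$ be a polygon in $[x_{i-1},x]$ with bottom $z$.  If $(z,zr)$ has root $\beta_{i}$, then every inner edge on the $t$-side is impure.
\end{lemma}
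\begin{proof}
	Let $e$ be such an edge, so that $m_{r,t}\geq 3$.  By \eqref{eq:polygon} there are $a,b>0$ with
	\begin{displaymath}
		\rho^{J}(e)\doteq a\,q^{1-\chi(r,t)}\rho^{J}(z,zt)+b\,\rho^{J}(z,zr).
	\end{displaymath}
	By \eqref{eq:degree} and Lemma~\ref{lem:inequality}, both summands are nonzero and the first has strictly larger degree than the second.  By Lemma~\ref{lem:positive}, both degrees occur as exponents in the sum.
\end{proof}

For $1\leq i\leq k$ let
\begin{displaymath}
	A_{i}=\bigl\{y\in[x_{i-1},x]\mid\beta_{i}\notin\Inv(y)\bigr\}=\bigl\{y\leq x\mid y\wedge x_{i}=x_{i-1}\bigr\}.
\end{displaymath}
These sets partition $[\varepsilon,x]\setminus\{x\}$.  By Proposition~\ref{prop:semidistributive} each $A_{i}$ is closed under joins, and is therefore an interval $[x_{i-1},\mu_{i}]$.

\begin{lemma}\label{lem:irreducibles}
	Let $x\in\JW$, and let $\mu\in A_{i}$ be a meet-irreducible element of $[\varepsilon,x]$ such that $(\mu,\mu^{*})$ is pure.  Then $(\mu,\mu^{*})$ has root $\beta_{i}$, we have $\mu=\mu_{i}$, and $(x_{i-1},x_{i})$ is pure.
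\end{lemma}
\begin{proof}
	The only edge of $[\varepsilon,x]$ that starts in $\mu$ is not contracted by $\Theta_{x}$, so $\mu$ is the greatest element of its class.

	Let $z$ be maximal among the elements of $[x_{i-1},\mu]$ in which an edge $(z,z')$ with root $\beta_{i}$ starts.  Such elements exist, since $x_{i-1}$ is one.  We have $z'\leq x$, because $\Inv(z')=\Inv(z)\cup\{\beta_{i}\}$.  Suppose that $z<\mu$, and choose $z_{1}$ with $z\lessdot z_{1}\leq\mu$.  Then $z_{1}\neq z'$, and $[z,z'\vee z_{1}]$ is a polygon in $[x_{i-1},x]$.  The last edge $(z_{2},z'\vee z_{1})$ of the side through $z_{1}$ has root $\beta_{i}$.  The edges between $z_{1}$ and $z_{2}$ are the inner edges of that side, so $z_{1}$ and $z_{2}$ are congruent by Lemma~\ref{lem:other_side}.  Hence $\mu=\mu\vee z_{1}$ is congruent to $\mu\vee z_{2}$, which forces $z_{2}\leq\mu$.  Since $z_{2}>z$, this contradicts the choice of $z$.

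	We conclude that $z=\mu$ and $z'=\mu^{*}$.  In particular $\mu^{*}\notin A_{i}$, so $\mu$ has no upper cover in the interval $A_{i}$, and $\mu=\mu_{i}$.  Finally $x_{i-1}\leq\mu$, and Lemma~\ref{lem:same_root} gives $\rho(x_{i-1},x_{i})\doteq\rho(\mu,\mu^{*})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
	Let $\LL=[\varepsilon,x]/\Theta_{x}$, and let $\mu$ be the greatest element of a class that is meet-irreducible in $\LL$.  Then $\mu\neq x$.  If $\mu$ were the meet of two strictly larger elements, then its class would be the meet of two strictly larger classes.  Hence $\mu$ is meet-irreducible in $[\varepsilon,x]$, and $(\mu,\mu^{*})$ is not contracted.  By Lemma~\ref{lem:irreducibles} we have $\mu=\mu_{i}$ for one of the $N$ indices $i$ for which $(x_{i-1},x_{i})$ is pure.

	On the other hand, by Proposition~\ref{prop:congruence} the image of \eqref{eq:chain} in $\LL$ is a chain of length $N$.  Altogether,
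	\begin{displaymath}
		\lvert\mathcal{M}(\LL)\rvert\leq N\leq\ell(\LL)\leq\lvert\mathcal{M}(\LL)\rvert.
	\end{displaymath}
	The lattice $\LL$ is semidistributive by Proposition~\ref{prop:semidistributive}, so Theorem~\ref{thm:known}(i) gives $\lvert\mathcal{J}(\LL)\rvert=N$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Proposition~\ref{prop:congruence}, the elements of $\pcamb$ below $x$ form a lattice isomorphic to $[\varepsilon,x]/\Theta_{x}$.  It is semidistributive by Proposition~\ref{prop:semidistributive} and extremal by Proposition~\ref{prop:extremal}, hence trim by Theorem~\ref{thm:known}(ii).

	For $y,y'\in\pcamb$, the greatest element of this lattice for $x=y\wedge y'$ is the meet of $y$ and $y'$ in $\pcamb$.  If $y\leq y'$, then the interval from $y$ to $y'$ in $\pcamb$ is an interval of this lattice for $x=y'$, and Theorem~\ref{thm:known}(iii) gives the remaining assertions.
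\end{proof}

\section{Sortable and Aligned Elements in $\pcamb$}
  \label{sec:aligned}
It remains to compare purity with the notions from Section~\ref{sec:sortable}.  We start with $J=\emptyset$.

\begin{proposition}\label{prop:sortable}
	An element $u\in W$ is $\gamma$-sortable if and only if every edge $(z,u)$ is $\emptyset$-pure.
\end{proposition}
\begin{proof}
	We use induction on the rank and, for fixed rank, on $\ell_{S}(u)$.  The case $u=\varepsilon$ is trivial.  Let $s=s_{1}$.

	(i) Suppose that $s\leq u$.  An edge $(z,u)$ with $s\not\leq z$ has root $\alpha_{s}$, and comparing it with $(\varepsilon,s)$ in Lemma~\ref{lem:same_root} shows that it is pure.  The other edges ending in $u$ are the edges $se$, where $e$ ends in $su$.  By Lemma~\ref{lem:rotation}, $se$ is pure for $\gamma$ if and only if $e$ is pure for $s\gamma s$.  The claim follows from Proposition~\ref{prop:recursion} and induction on length.

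	(ii) Suppose that $u\in W_{\langle s\rangle}$.  The $q$-roots of the edges below $u$ are the same as those computed in $W_{\langle s\rangle}$ for $s\gamma$.  The claim follows from Proposition~\ref{prop:recursion} and induction on rank.

	(iii) Suppose that $s\not\leq u$ and $u\notin W_{\langle s\rangle}$.  Then $u$ is not $\gamma$-sortable, and we have to find an impure edge.  Write $u=vw$ with $v\in W_{\langle s\rangle}$ and $\varepsilon\neq w\in{}^{\langle s\rangle}W$, and choose an edge $(y,w)$.  Then $e=(vy,u)$ is an edge with $\rho(e)=\sigma_{v}\rho(y,w)$.  The vectors $\rho(e)$ and $\rho(y,w)$ have the same $\alpha_{s}$-coordinate, which is nonzero by \eqref{eq:degree} for $J=\langle s\rangle$.  Since $s\not\leq u$, Lemma~\ref{lem:leading} shows that its degree is smaller than $\deg\rho(e)$.  Hence $e$ is $\emptyset$-impure.
\end{proof}

The next lemma transfers this to parabolic quotients.  It is the reason for ignoring the coordinates indexed by $J$ in the definition of purity.

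\begin{lemma}\label{lem:pure_chain}
	If $u$ is $\gamma$-sortable, then every edge of the $\gamma$-sorting chain of $w={}^{J}u$ is $J$-pure.
\end{lemma}
\begin{proof}
	Let $r_{1}\cdots r_{l}$ be the $\gamma$-sorting word of $u$, and write $u_{j}=r_{1}\cdots r_{j}=v_{j}w_{j}$ with $v_{j}\in W_{J}$ and $w_{j}\in\JW$.  Since $u_{j-1}<u_{j}$, we have $w_{j-1}<w_{j-1}r_{j}$.  There are two possibilities.
	\begin{enumerate}[(a)]
		\item If $w_{j-1}r_{j}\in\JW$, then $w_{j}=w_{j-1}r_{j}$ and $v_{j}=v_{j-1}$.
		\item If $w_{j-1}r_{j}\notin\JW$, then $w_{j-1}\alpha_{r_{j}}=\alpha_{s}$ for some $s\in J$.  Hence $w_{j-1}r_{j}=sw_{j-1}$ and $w_{j}=w_{j-1}$.
	\end{enumerate}
	The steps of type (a) thus form a maximal chain of $[\varepsilon,w]$.  For such a step we have $\rho(u_{j-1},u_{j})=\sigma_{v_{j}}\rho(w_{j-1},w_{j})$, and $\sigma_{v_{j}}$ changes only coordinates indexed by $J$.  Since $u_{j}$ is $\gamma$-sortable, $(u_{j-1},u_{j})$ is $\emptyset$-pure by Proposition~\ref{prop:sortable}.  It follows that $(w_{j-1},w_{j})$ is $J$-pure.

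	To see that this chain is the $\gamma$-sorting chain of $w$, we run the sorting procedures for $u$ and $w$ in parallel.  Suppose that they have reached $u_{j-1}$ and $w_{j-1}$, and let $s$ be the next letter of $\gamma^{\infty}$.  If $s$ is accepted for $u$, then $s=r_{j}$.  It is accepted for $w$ in case (a), and it is rejected in case (b) because $\JW$ is an order ideal.  Either way we reach $u_{j}$ and $w_{j}$.  If $s$ is rejected for $u$, then it does not occur among $r_{j},\ldots,r_{l}$, since $u$ is $\gamma$-sortable.  As $w_{j-1}^{-1}w$ is a product of some of these letters, we have $s\not\leq w_{j-1}^{-1}w$, and $s$ is rejected for $w$ too.
\end{proof}

\begin{proposition}\label{prop:aligned}
	Let $x\in\JW$, and suppose that all edges of its $\gamma$-sorting chain are pure.  An edge $(z,y)$ of $[\varepsilon,x]$ is pure if and only if it satisfies \eqref{eq:aligned}.
\end{proposition}
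\begin{proof}
	Let $\beta_{i}$ be the root of $(z,y)$, and suppose first that this edge is pure.  Let $\mu$ be maximal in $[z,x]$ subject to $\beta_{i}\notin\Inv(\mu)$.  Then $\mu\neq x$, and every upper cover of $\mu$ in $[\varepsilon,x]$ has inversion set $\Inv(\mu)\cup\{\beta_{i}\}$.  Hence $\mu$ is meet-irreducible and $(\mu,\mu^{*})$ has root $\beta_{i}$.  Since $z\leq\mu$, this edge is pure by Lemma~\ref{lem:same_root}.  By Lemma~\ref{lem:irreducibles}, its root determines which of the sets $A_{1},\ldots,A_{k}$ contains $\mu$.  Thus $\mu\in A_{i}$, and $x_{i-1}\leq\mu$.

	Now let $\beta_{i}=a\beta_{h}+b\beta_{j}$ with $h<i<j$ and $a,b>0$.  Then $\beta_{h}\in\Inv(\mu)$ and $\beta_{i}\notin\Inv(\mu)$, so \eqref{eq:biconvex} gives $\beta_{j}\notin\Inv(\mu)$.  Since $\Inv(y)\subseteq\Inv(\mu)\cup\{\beta_{i}\}$, we get $\beta_{j}\notin\Inv(y)$.  As $\beta_{i}\in\Inv(y)$, another application of \eqref{eq:biconvex} gives $\beta_{h}\in\Inv(y)$.

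	Conversely, suppose that $(z,y)$ is impure.  Then $\rho(z,y)\not\doteq\rho(x_{i-1},x_{i})$, and Lemma~\ref{lem:same_root} gives $\beta_{i}=a\alpha+b\alpha'$ with $a,b>0$, where $\alpha\in\Inv(x_{i-1})\setminus\Inv(z)$ and $\alpha'\in\Inv(z)\setminus\Inv(x_{i-1})$.  We have $\alpha=\beta_{h}$ with $h<i$.  Since $\beta_{i}\notin\Inv(z)$, we also have $\alpha'=\beta_{j}$ with $j>i$.  Finally $\beta_{h}\notin\Inv(z)\cup\{\beta_{i}\}=\Inv(y)$, so \eqref{eq:aligned} fails.
\end{proof}

\begin{remark}\label{rem:integers}
	The roots $\alpha,\alpha'$ found in the proof of Lemma~\ref{lem:same_root} belong to the first edges of a polygon that also carries the root $\beta$.  If $W$ is a Weyl group and the roots are rescaled to a crystallographic root system, then $\beta$ is therefore an integer combination of $\alpha$ and $\alpha'$.  In this case Proposition~\ref{prop:aligned} remains true if only integers $a,b$ are admitted in \eqref{eq:aligned}.
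\end{remark}

Theorem~\ref{thm:main} holds for every $x\in\JW$, but the description by aligned elements needs an assumption on $x$.

\begin{example}\label{ex:a4}
	In type $A_{4}$ let $\gamma=s_{2}s_{1}s_{3}s_{4}$, and let $x$ be the element with $\gamma$-sorting word $s_{2}s_{1}s_{4}\vert s_{2}s_{3}\vert s_{2}s_{1}$.  With $\alpha_{ij}=\alpha_{i}+\cdots+\alpha_{j}$, the roots $\beta_{1},\ldots,\beta_{7}$ are
	\begin{displaymath}
		\alpha_{2},\quad\alpha_{12},\quad\alpha_{4},\quad\alpha_{1},\quad\alpha_{14},\quad\alpha_{24},\quad\alpha_{34}.
	\end{displaymath}
	The only edge ending in $y=s_{1}s_{4}s_{2}s_{3}$ has root $\alpha_{14}=\alpha_{1}+\alpha_{24}=\alpha_{12}+\alpha_{34}$, and $y$ is aligned since $\alpha_{1},\alpha_{12}\in\Inv(y)$.  The element $s_{1}s_{2}$ is not aligned, since $\alpha_{2}\notin\Inv(s_{1}s_{2})$.  A congruence of $[\varepsilon,x]$ for which $s_{1}s_{2}$ is not least in its class contracts $(s_{1},s_{1}s_{2})$.  Taking the join with $s_{1}s_{4}s_{3}$ and then the meet with $y$, we see that it identifies $s_{1}s_{4}$ with $y$.  Hence no congruence of $[\varepsilon,x]$ has the aligned elements as the least elements of its classes.
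\end{example}

We can now prove the remaining results from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:aligned}]
	Part (i) is Proposition~\ref{prop:sortable}.  For (ii), Lemma~\ref{lem:pure_chain} allows us to apply Proposition~\ref{prop:aligned} to $x=w$.  It shows that an element $y\leq w$ is aligned if and only if it belongs to $\pcamb$.  The element $w$ itself is trivially aligned.  By Lemma~\ref{lem:pure_chain} and Proposition~\ref{prop:extremal}, the interval from $\varepsilon$ to $w$ in $\pcamb$ has length $\ell_{S}(w)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
	The longest element $w_{o}$ is $\gamma$-sortable~\cite{reading07clusters}, and $\JW=[\varepsilon,{}^{J}w_{o}]$.  By Theorem~\ref{thm:aligned}(ii), the $\gamma$-aligned elements of $\JW$ form the poset $\pcamb$.  Its length is $\ell_{S}({}^{J}w_{o})$, which is the number of reflections outside $W_{J}$.  By Theorem~\ref{thm:main} it is a trim lattice quotient of $\JW$.  Finally, the weak order on a finite Coxeter group is congruence-uniform~\cite{caspard04cayley}, and this property passes to intervals and quotients~\cite{freese95free}.
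\end{proof}

\end{document}
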